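# Weak backward error analysis for metastable Langevin processes

Claude

*Autonomous unpublished manuscript*

**Abstract** We study time discretizations of the Langevin equation in a double-well potential when the time step $\delta$ and the temperature $\varepsilon$ tend to zero together, $\delta$ being an arbitrary power of $\varepsilon$. We prove that, after a short transient, the scheme is described for all times by two modified Gibbs measures and two modified transition rates, up to errors smaller than every power of $\varepsilon$. Their exponents have complete expansions in $(\delta,\varepsilon)$. In particular, the scheme obeys an Eyring–Kramers law with a modified barrier. We compute the first correction of this barrier. For the implicit Euler, BAOAB and OBABO schemes it never vanishes, so that such a scheme, of weak order $r$, has the correct transition times if and only if $\delta^r=o(\varepsilon)$.

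## 1 Introduction

For an ordinary differential equation $\dot y=f(y)$, backward error analysis identifies a numerical method of order $r$ with the flow of a modified field
$$f+\delta^rf_r+\delta^{r+1}f_{r+1}+\dots$$
Its best known consequence concerns times at which the error on the trajectory has lost all meaning: for an analytic Hamiltonian, a symplectic method nearly conserves a modified energy over exponentially long times [2,10].

We look for a result of this kind for the Langevin process on $\mathbb R^{2d}$,
$$dq=p\,dt,\qquad dp=-\nabla V(q)\,dt-\gamma p\,dt+\sqrt{2\gamma\varepsilon}\,dB_t, \tag{1.1}$$
with friction $\gamma>0$ and temperature $\varepsilon>0$. Its invariant measure $\rho$ is proportional to $e^{-H/\varepsilon}$, where $H=V(q)+|p|^2/2$.

At a fixed temperature, the weak error is well understood. Expansions in powers of $\delta$ go back to [21], and to [20] for (1.1). In [8], Debussche and Faou construct a modified generator and a modified invariant measure on the torus. In [13], Kopec does so for implicit discretizations $(X_k)$ of (1.1), and obtains estimates of the form
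$$\Big|\mathbb E\phi(X_k)-\int\phi\,\Big(1+\sum_{j\le N}\delta^j\mu_j\Big)d\rho\Big|\le C_N\big(e^{-\lambda_0k\delta}+\delta^N\big). \tag{1.2}$$
Splitting schemes are studied in [1,15,16], and the algebraic structure of these expansions in [6].

The constants in (1.2) come from the rate of convergence of (1.1) to equilibrium. In molecular dynamics, $V$ has several wells and this rate is exponentially small. For a double well, Lee, Ramil and Seo [14] prove that the mean transition time from a minimum $q_i$ over the saddle $q_s$ is
$$(1+o(1))\,K_i\,e^{E_i/\varepsilon},\qquad E_i=V(q_s)-V(q_i),\qquad K_i=\frac{2\pi}{\lambda}\sqrt{\frac{|\det\nabla^2V(q_s)|}{\det\nabla^2V(q_i)}}, \tag{1.3}$$
where $\lambda$ is the unstable eigenvalue of the drift at the saddle. The spectral version of this Eyring–Kramers law is proved in [11,3]. In this regime the proof of (1.2) gives information only for exponentially small steps, and it does not determine the transition rates of the scheme.

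For discretizations, the small noise results that we know are on the logarithmic scale. Large deviations of numerical invariant measures are studied in [12] for a quadratic potential, and in [7] for parabolic equations. Escape rates of noisy one-dimensional maps are computed formally in [19]. We know of no Eyring–Kramers law for a discretization of (1.1).

In this paper, we carry out the backward error analysis in the metastable regime. We show that the mean transition time of the scheme is
$$\exp\big(F_i(\delta,\varepsilon)/\varepsilon\big)\,\big(1+O(\varepsilon^N)\big)\quad\text{for every }N,$$
where $F_i$ is smooth up to $\delta=\varepsilon=0$. The step may be $\varepsilon^\alpha$ with $\alpha$ arbitrarily small. The scheme can then be wrong by a factor larger than every power of $1/\varepsilon$, and the number of terms of $F_i$ needed to predict this factor grows like $1/\alpha$. We also obtain the counterpart of (1.2), with the true relaxation rate of the scheme.

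The main point is to expand exponents rather than densities. We construct a modified energy in each well and a modified committor near the saddle. The modified energy need not be smooth at the saddle, a phenomenon known for irreversible diffusions [17,5]. We therefore match the two objects at a small fixed distance from the saddle, through a conserved flux. The form of the committor and its eikonal equation are those used in [3] for differential operators. The change of unknown by the inverse Gaussian distribution function in a heat equation is taken from [4]. The probabilistic part uses ideas of [9] and the splitting of kernels of [18].

As in [14], we consider two wells. Larger networks of wells, and the limit $\varepsilon\to0$ at fixed $\delta$, are not treated.

Section 2 contains the assumptions and the main theorem. In Section 3 we expand one step of the scheme, uniformly in the temperature. In Section 4 we construct the modified quantities, and in Section 5 we show that they govern the long time behavior.

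## 2 Preliminaries

### 2.1 Presentation of the SDE

We make the following assumptions.

**A-1:** $V$ is $C^\infty$ and tends to $+\infty$ at infinity.

**A-2:** $V$ has exactly three critical points, all nondegenerate: two minima $q_1,q_2$ and a saddle $q_s$ of index one. The set $\{V<V(q_s)\}$ has two components, each containing one minimum and having $q_s$ in its closure.

We normalize $V(q_s)=0$ and write $x=(q,p)$, $z_i=(q_i,0)$, $s=(q_s,0)$. The valley $\mathcal V_i$ is the component of $\{H<0\}$ containing $z_i$. We fix an open ball $B_i$ centered at $z_i$ with $\bar B_i\subset\mathcal V_i$.

The drift and the reversed drift are
$$b=(p,-\nabla V-\gamma p),\qquad \check b=(-p,\nabla V-\gamma p),$$
and the generator is $L=b\cdot\nabla+\gamma\varepsilon\Delta_p$. The flows of $b$ and $\check b$ are conjugate under $p\mapsto-p$, and $H$ decreases strictly along their nonconstant trajectories. Hence every trajectory converges to $z_1$, $z_2$ or $s$, and those starting in $\bar{\mathcal V}_i\setminus\{s\}$ converge to $z_i$.

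The *descent* into the well $i$ is the solution $q^{(i)}$ of $\ddot q=-\nabla V(q)-\gamma\dot q$ going from $q_s$ at $t=-\infty$ to $q_i$ at $t=+\infty$. We set
$$I_i=\int_{\mathbb R}|\ddot q^{(i)}(t)|^2\,dt>0 .$$

Throughout, $\alpha\in(0,1)$ is arbitrary but fixed, $\varepsilon$ is small, and
$$\varepsilon^{1/\alpha}\le\delta\le\varepsilon^\alpha. \tag{2.1}$$
The positive constants $c,C$ may change from line to line. We use the following terms.

- A quantity is *negligible*, or $O(\varepsilon^\infty)$, if it is $O(\varepsilon^N)$ for every $N$, uniformly under (2.1).
- An event is *typical* if its complement has probability $O(e^{-c/\varepsilon})$.
- A smooth function of $(\delta,\varepsilon)$ is *flat* if its Taylor series at the origin vanishes.

A flat function is negligible, and so is a negligible quantity divided by a power of $\delta$ or $\varepsilon$.

### 2.2 Numerical schemes

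A scheme is a Markov chain
$$X_{k+1}=\Phi\big(X_k,\delta,\sqrt{\varepsilon\delta}\,\xi_k\big),\qquad t_k=k\delta,$$
where the $\xi_k$ are independent standard Gaussian vectors of $\mathbb R^m$ and $\Phi$ does not depend on $\varepsilon$. We denote its transition operator by $Q$, and the transpose for the Lebesgue measure by $Q^\top$.

**S-1:** For $x$ in any compact set and $(\delta,w)$ near $0$, the map $\Phi(x,\delta,w)=(q^+,p^+)$ has the form
$$q^+=q+\delta(p+\Lambda w)+\delta^2\Theta_1,\qquad p^+=p-\delta(\nabla V(q)+\gamma p)+\sigma w+\delta\,\Theta_2 .$$
Here $\Lambda,\sigma$ are constant matrices with $\sigma\sigma^\top=2\gamma\,\mathrm{Id}$, the $\Theta_l$ are smooth functions of $(x,\delta,w)$, and $\Theta_2(x,0,0)=0$.

**S-2:** There are functions $\Gamma_\delta\ge0$, locally bounded and tending to infinity at infinity, both uniformly in $\delta$, such that $Q\Gamma_\delta\le(1-c\delta)\Gamma_\delta+C\delta$ for small $\delta$ and $\varepsilon$.

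The scheme has *order $r$* if $Q\phi=\sum_{j\le r}\delta^jL^j\phi/j!+O(\delta^{r+1})$ for every $\phi\in C_c^\infty$ and every fixed $\varepsilon$. Assumption S-1 implies order one.

The implicit Euler scheme
$$q^+=q+\delta p^+,\qquad p^+=p-\delta\nabla V(q^+)-\gamma\delta p^++\sqrt{2\gamma}\,w$$
and the implicit split-step scheme of [13] satisfy S-1. So do the second order splittings BAOAB and OBABO [15]. In these, A is the free motion, B is the kick by $-\nabla V$, O is the exact Ornstein–Uhlenbeck flow in $p$, and a letter that appears twice acts each time for a duration $\delta/2$.

Assumption S-2 only prevents escape to infinity. For the implicit Euler scheme it follows from [13, Lemmas 2.12 and 2.13], under the assumptions of that paper, which allow polynomial growth of $V$.

**Localization.** Except when S-2 is invoked, the proofs take place in a fixed ball. There we replace $w$ by $\vartheta(w)$ in $\Phi$, where $\vartheta$ is smooth and compactly supported, $|\vartheta|\le2w_0$, and $\vartheta(w)=w$ for $|w|\le w_0$. This changes a step with probability $O(e^{-c/(\varepsilon\delta)})$, which is negligible even when summed up to a time $e^{C/\varepsilon}$. A step now has length at most $C(\delta+w_0)$. The number $w_0$ is fixed last, so small that one step cannot cross any of the finitely many gaps between the sets used below. It has no effect on Taylor coefficients.

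### 2.3 Preliminary results

We set $T=\varepsilon^{-3}$ and $n=\lceil T/\delta\rceil$. The next two results describe typical behavior only. They are proved in the appendix.

**Lemma 2.1** *Let $v$ be $b$ or $\check b$, and let $\mathcal C$ be a component of a closed sublevel set of $H$. Let $(Y_k)$ be a Markov chain such that, uniformly for $y$ near $\mathcal C$ and $|\theta|\le1$,*
$$\varepsilon\log\mathbb E_y\,e^{\theta\cdot(Y_1-y)/\varepsilon}\le\delta\big(\theta\cdot v(y)+\gamma|\theta|^2+o(1)\big). \tag{2.2}$$
*Then the following events are typical, uniformly in $Y_0\in\mathcal C$.*

(i) *The chain stays within a given distance of the trajectory of $v$ during a given bounded time.*

(ii) *The chain stays in a given neighborhood of $\mathcal C$ up to time $\varepsilon^{-N}$, for a given $N$.*

*The rate $c$ depends neither on $N$ nor on the term $o(1)$. The scheme satisfies (2.2) with $v=b$.*

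**Proposition 2.2** *There are neighborhoods $O_i\subset B_i$ of $z_i$ and probability measures $\nu_i$ with the following properties.*

(i) *Uniformly for $X_0$ in a compact set, the event $X_n\in O_1\cup O_2$ is typical.*

(ii) *For all $x\in O_i$, we have $\mathbb P_x(X_n\in\cdot\,,\ X_0,\dots,X_n\in B_i)\ge(1-e^{-c/\varepsilon})\,\nu_i$.*

Let $\tau_j=\inf\{t_k:X_k\in B_j\}$. We can now state our main result.

**Theorem 2.3** *Assume A-1, A-2 and S-1. For $i=1,2$, there exist functions $F_i(\delta,\varepsilon)$ and $W_i(x,\delta,\varepsilon)$, smooth up to $\delta=\varepsilon=0$, with $W_i(\cdot,0,0)=H$, such that the following holds. Put $\kappa_i=e^{-F_i/\varepsilon}$, and let $\mu_i$ be the probability measure on $B_i$ with density proportional to $e^{-W_i/\varepsilon}$. Let $\{i,j\}=\{1,2\}$. The estimates are uniform in $x\in B_i$ and under (2.1), for every $\alpha$.*

a. *The transition time is exponential:*
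$$\sup_{t\ge0}\big|\mathbb P_x(\tau_j>t)-e^{-\kappa_it}\big|=O(\varepsilon^\infty).$$

b. *Assume also S-2. Then*
$$\mathbb E_x\tau_j=e^{F_i(\delta,\varepsilon)/\varepsilon}\big(1+O(\varepsilon^\infty)\big).$$
*Let $(m_1(t),m_2(t))$ be the law of the jump process on $\{1,2\}$ which starts at $i$ and leaves the state $l$ at rate $\kappa_l$. Then*
$$\sup_{t_k\ge3T}\big\|\mathbb P_x(X_k\in\cdot)-m_1(t_k)\mu_1-m_2(t_k)\mu_2\big\|_{TV}=O(\varepsilon^\infty).$$
*Every invariant probability measure of the scheme is within $O(\varepsilon^\infty)$ of $(\kappa_2\mu_1+\kappa_1\mu_2)/(\kappa_1+\kappa_2)$ in total variation.*

c. *We have $\partial_\varepsilon F_i(0,0)=\log K_i$. If the scheme has order $r$, then*
$$F_i(\delta,0)=E_i+\delta^rE_{i,r}+O(\delta^{r+1}),\qquad E_{i,r}=\int_{\mathbb R}R_r\big(q^{(i)}(t),-\dot q^{(i)}(t)\big)\,dt,$$
*where $R_r$ is defined by the following local minimum, taken near $(x,w)=(y,0)$:*
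$$\min\Big\{H(x)+\frac{|w|^2}{2\delta}:\ \Phi(x,\delta,w)=y\Big\}=H(y)+\delta^{r+1}R_r(y)+O(\delta^{r+2}). \tag{2.3}$$

The Taylor coefficients of $F_i$ and $W_i$ are obtained by solving linear transport equations. Parts b and c give the modified Eyring–Kramers law
$$\mathbb E_x\tau_j=K_i\,e^{F_i(\delta,0)/\varepsilon}\big(1+O(\delta+\varepsilon)\big).$$

**Corollary 2.4** *The first correction of the barrier is as follows.*

| Scheme | $r$ | $E_{i,r}$ |
|---|---|---|
| implicit Euler, implicit split-step | 1 | $I_i$ |
| BAOAB | 2 | $\gamma I_i/12$ |
| OBABO | 2 | $-\gamma I_i/6$ |

*Hence, under S-2 and (2.1), each of these schemes satisfies (1.3) if and only if $\delta^r/\varepsilon\to0$. The scheme that repeats the three steps BAOAB, BAOAB, OBABO has $E_{i,2}=0$ for every potential.*

The effect on the invariant measure is of the same size. Suppose that the wells have equal depth and that $I_1\ne I_2$. If $\delta^r\gg\varepsilon$, each scheme of the table puts almost all its mass in one well, whereas $\rho$ gives weights of order one to both.

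## 3 Asymptotic expansion of one step

We cannot expand $Qe^{-U/\varepsilon}$ in powers of $\delta$, because $\delta/\varepsilon$ may be large. We expand its logarithm instead. Let $\mathcal N$ be the standard Gaussian distribution function.

**Lemma 3.1** *Let $G(u,w)$ be smooth and bounded with all its derivatives, for $u$ in a compact box and $w\in\mathbb R^m$. Define $Z$ by one of the relations*
$$e^{-Z/\varepsilon}=\mathbb E\,e^{-G(u,w+\sqrt{\varepsilon\tau}\xi)/\varepsilon},\qquad \mathcal N\Big(\frac Z{\sqrt\varepsilon}\Big)=\mathbb E\,\mathcal N\Big(\frac{G(u,w+\sqrt{\varepsilon\tau}\xi)}{\sqrt\varepsilon}\Big).$$
*For some $\tau_0>0$, $Z$ extends to a smooth function of $(u,w,\tau,\varepsilon)$ for $0\le\tau\le\tau_0$ and $0\le\varepsilon\le1$.*

*Proof* The right-hand sides solve the heat equation, so
$$\partial_\tau Z=\frac\varepsilon2\Delta_wZ-\frac12Z^\iota|\nabla_wZ|^2,\qquad Z|_{\tau=0}=G, \tag{3.1}$$
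with $\iota=0$ in the first case and $\iota=1$ in the second. For fixed $\varepsilon>0$ all derivatives of $Z$ are bounded. We bound them uniformly in $\varepsilon$.

Let $\partial^a$ be a derivative in $(u,w)$. Then
$$\Big(\partial_\tau-\frac\varepsilon2\Delta_w+Z^\iota\nabla_wZ\cdot\nabla_w\Big)\partial^aZ$$
is a polynomial of degree at most three in the derivatives of $Z$ of order at most $|a|$. Let $A(\tau)$ be the largest supremum norm of the derivatives of order at most two. The maximum principle gives $A(\tau)\le A(0)+C\int_0^\tau(1+A)^3$. Thus $A$ is bounded on an interval $[0,\tau_0]$ independent of $\varepsilon$.

For $|a|\ge3$ the polynomial is affine in the derivatives of order $|a|$. Gronwall's lemma bounds them on the same interval, by induction on $|a|$. The functions $\partial_\varepsilon^j\partial^aZ$ satisfy the same linear equations, with sources involving fewer derivatives in $\varepsilon$ or a smaller $|a|$. They are bounded by induction on $j$ and then on $|a|$. Derivatives in $\tau$ are given by (3.1). Since all derivatives are bounded, $Z$ extends smoothly to $\varepsilon=0$. □

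We define three nonlinear operators:
$$\mathcal SW=-\varepsilon\log Q^\top e^{-W/\varepsilon},\qquad \mathcal S'U=-\varepsilon\log Qe^{-U/\varepsilon},\qquad \mathcal T\ell=\sqrt\varepsilon\,\mathcal N^{-1}\big(Q\,\mathcal N(\ell/\sqrt\varepsilon)\big).$$

**Proposition 3.2** *Let $W,U,\ell$ be smooth functions of $x$, which may depend smoothly on $\delta$, $\varepsilon$ and other parameters. Then $\mathcal SW$, $\mathcal S'U$ and $\mathcal T\ell$ are smooth up to $\delta=\varepsilon=0$. Their Taylor coefficients at a point are polynomials in the derivatives of the data at that point. Moreover,*
$$\begin{aligned}
\mathcal SW&=W+\delta\big(-b\cdot\nabla W-\gamma|\nabla_pW|^2+\varepsilon\gamma(\Delta_pW-d)\big)+O(\delta^2),\\
\mathcal S'U&=U+\delta\big(b\cdot\nabla U-\gamma|\nabla_pU|^2+\varepsilon\gamma\Delta_pU\big)+O(\delta^2),\\
\mathcal T\ell&=\ell+\delta\big(b\cdot\nabla\ell-\gamma\ell|\nabla_p\ell|^2+\varepsilon\gamma\Delta_p\ell\big)+O(\delta^2),
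\end{aligned} \tag{3.2}$$
*and at $\varepsilon=0$,*
$$\mathcal SW(y)=\min_{\Phi(x,\delta,w)=y}\Big\{W(x)+\frac{|w|^2}{2\delta}\Big\},\qquad \mathcal S'U(x)=\min_w\Big\{U(\Phi(x,\delta,w))+\frac{|w|^2}{2\delta}\Big\}. \tag{3.3}$$

*Proof* For fixed $w$, the map $\Phi(\cdot,\delta,w)$ is a diffeomorphism with derivative $\mathrm{Id}+O(\delta)$. Hence $Q^\top g=\mathbb E[\,g\circ\Phi^{-1}\det\nabla\Phi^{-1}]$. We apply Lemma 3.1 with $G$ equal to
$$W\circ\Phi^{-1}-\varepsilon\log\det\nabla\Phi^{-1},\qquad U\circ\Phi,\qquad\ell\circ\Phi .$$
The variables $(x,\delta,\varepsilon)$ occurring in $G$ are treated as the parameter $u$, and we evaluate at $w=0$, $\tau=\delta$. The Taylor coefficients are read from (3.1). For fixed $\varepsilon>0$, the coefficients of $\delta$ follow from $Q=1+\delta L+O(\delta^2)$, and they extend to $\varepsilon=0$ by continuity. Finally, (3.3) is Laplace's principle. □

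**Remark 3.4** Suppose that the scheme has order $r$. The same argument shows that the terms of (3.2) up to $\delta^r$ are the Taylor coefficients in time of the evolution equations whose right-hand sides are the three expressions in parentheses. At $\varepsilon=0$, a stationary solution of one of these equations is therefore fixed by the corresponding operator up to $O(\delta^{r+1})$. Together with (3.3), this justifies the expansion (2.3).

## 4 Modified energy and modified rate

From now on $i=1$, the other case being symmetric.

### 4.1 Formal series analysis in a well

**Proposition 4.1** *There is a smooth function $W(x,\delta,\varepsilon)$ on $\mathcal V_1$, with Taylor series $H+\sum_{j\ge1,\,k\ge0}\delta^j\varepsilon^kW_{jk}$, such that $\mathcal SW-W$ is flat. Consequently, on compact subsets of $\mathcal V_1$,*
$$Q^\top e^{-W/\varepsilon}=\big(1+O(\varepsilon^\infty)\big)e^{-W/\varepsilon}. \tag{4.1}$$

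*Proof* The first parenthesis in (3.2) vanishes for $W=H$ and every $\varepsilon$. At $\varepsilon=0$, its linearization at $H$ is $\check b\cdot\nabla$. The coefficient of $\delta^j\varepsilon^k$ in $\delta^{-1}(\mathcal SW-W)$ is therefore
$$\check b\cdot\nabla W_{jk}+R_{jk},$$
where $R_{jk}$ depends only on coefficients of lower total degree, and $R_{0k}=0$. With $\check\phi_t$ the flow of $\check b$, we set
$$W_{jk}(y)=\int_0^\infty\big(R_{jk}(\check\phi_ty)-R_{jk}(z_1)\big)\,dt. \tag{4.2}$$
This function is smooth on $\mathcal V_1$, because $\check\phi_t-z_1$ and its derivatives decay exponentially, locally uniformly. By Borel's lemma, there are smooth functions $W$ and $\omega(\delta,\varepsilon)$ with coefficients $W_{jk}$ and $R_{jk}(z_1)$. Then $\mathcal SW-W-\delta\omega$ is flat.

It remains to show that $\omega$ is flat. Let $g=e^{-W/\varepsilon}$, and let $\psi\ge0$ be a cutoff in $\mathcal V_1$ equal to $1$ near $z_1$. Then $Q\psi=\psi$ near $z_1$, where $g$ concentrates, so
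$$\int\psi\,Q^\top g=\int g\,Q\psi=\big(1+O(e^{-c/\varepsilon})\big)\int\psi g .$$
Hence $\omega$ is negligible. It thus vanishes to infinite order along every ray $\delta/\varepsilon=\text{const}>0$, and its Taylor series is zero. □

### 4.2 Formal series analysis near the saddle

Let $\mathcal I$ be the local unstable manifold of $s$ for $\check b$. It is a curve, whose two branches are the descents with reversed momenta.

**Lemma 4.2** *Near $s$ there is a smooth function $\ell_0$, with $\ell_0(s)=0$, such that*
$$b\cdot\nabla\ell_0=\gamma\ell_0|\nabla_p\ell_0|^2,\qquad\gamma|\nabla_p\ell_0(s)|^2=\lambda. \tag{4.3}$$
*It has the following properties.*

(i) *The point $s$ is a sink of $\tilde b=b-2\gamma\ell_0\,(0,\nabla_p\ell_0)$, and $\tilde b=-\check b$ on $\mathcal I$.*

(ii) *The function $\Psi=H+\ell_0^2/2$ is comparable to $\operatorname{dist}(\cdot,\mathcal I)^2$.*

(iii) *The function $\ell_0$ is a coordinate along $\mathcal I$, and $H+\frac32\ell_0^2\ge c|x-s|^2$. Moreover, $\ell_0<0$ on $\mathcal V_1$ and $\ell_0>0$ on $\mathcal V_2$.*

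*Proof* Let $e$ be a unit eigenvector for the negative eigenvalue of $\nabla^2V(q_s)$. The vector
$$\mathbf n=\sqrt{\lambda/\gamma}\,\big((\lambda+\gamma)e,\,e\big)$$
is a left eigenvector of $\nabla b(s)$ for $\lambda$. All other eigenvalues have negative real part.

Consider the Hamiltonian $b(x)\cdot y-\gamma|y_p|^2$ in the variables $(x,y)$. Its equilibrium $(s,0)$ is hyperbolic. The subspace $y=(\mathbf n\cdot(x-s))\,\mathbf n$ is invariant under the linearized flow. On it, the eigenvalues are $-\lambda$ and the stable eigenvalues of $\nabla b(s)$, so it is the stable subspace. The stable manifold is Lagrangian. It is therefore the graph of $\nabla U_0$, where
$$U_0(s)=0,\qquad\nabla^2U_0(s)=\mathbf n\otimes\mathbf n,\qquad b\cdot\nabla U_0=\gamma|\nabla_pU_0|^2 .$$
It contains the stable hypersurface of $s$ for $b$, lifted with $y=0$. So $U_0$ and $\nabla U_0$ vanish on this hypersurface, and $U_0=\ell_0^2/2$ with $\ell_0$ smooth and $\nabla\ell_0(s)=\mathbf n$. This gives (4.3). The flow on the stable manifold projects to that of $\tilde b$, so $s$ is a sink.

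The graph of $-\nabla H$ is also invariant, and the flow on it projects to that of $-\check b$. The part of this graph above $\mathcal I$ thus lies in the stable manifold. Hence $\tilde b=-\check b$, $\nabla\Psi=0$ and $\Psi=0$ on $\mathcal I$.

A computation gives $\tilde b\cdot\nabla\Psi=-\gamma|\nabla_p\Psi|^2$. Since $s$ is a sink, $\Psi\ge0$ near $s$. The matrix $\nabla^2\Psi(s)=\nabla^2H(s)+\mathbf n\otimes\mathbf n$ is a rank one perturbation of an invertible matrix. Its kernel is therefore exactly the tangent of $\mathcal I$, and it is not orthogonal to $\mathbf n$. This proves (ii) and the first two claims of (iii). In particular $\ell_0$ does not vanish on $\{H<0\}$, and it has opposite signs on the two branches of $\mathcal I$. We choose the sign of $e$ accordingly. □

**Proposition 4.3** *There are an open ball $B_s$ centered at $s$ and a smooth function $\ell(x,\delta,\varepsilon)$, defined near $\bar B_s$, such that $\ell(\cdot,0,0)=\ell_0$ and $\mathcal T\ell-\ell$ is flat. The function $h=\mathcal N(\ell/\sqrt\varepsilon)$ satisfies*
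$$Qh=\big(1+O(\varepsilon^\infty)\big)h\quad\text{on }B_s. \tag{4.4}$$
*From any point of $B_s$, the chain leaves $B_s$ before time $T/2$ with probability $1-O(e^{-c/\varepsilon^2})$.*

*Proof* By (3.2), the Taylor coefficients of $\ell$ must solve successive equations
$$\tilde b\cdot\nabla\ell_{jk}-\gamma|\nabla_p\ell_0|^2\ell_{jk}=-\tilde R_{jk}.$$
Let $\tilde\phi_t$ be the flow of $\tilde b$. On a fixed neighborhood of the sink $s$, a smooth solution is
$$\ell_{jk}(x)=\int_0^\infty\exp\Big(-\gamma\int_0^t|\nabla_p\ell_0|^2(\tilde\phi_ux)\,du\Big)\tilde R_{jk}(\tilde\phi_tx)\,dt .$$
Borel's lemma gives $\ell$. Then (4.4) follows, since the derivative of $u\mapsto\log\mathcal N(u/\sqrt\varepsilon)$ is $O(1/\varepsilon)$ on bounded sets.

For the last claim, consider (3.1) with $\iota=1$ and $G=\ell\circ\Phi$, at $w=0$ and for $\tau\le\delta$. There $|\nabla_wZ|^2=2\gamma|\nabla_p\ell_0|^2+o(1)\ge c$, and $Z$ ends at $\ell(x)+O(\varepsilon^\infty)$. Integrating in $\tau$ gives
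$$|\ell(\Phi(x,\delta,0))|\ge(1+c\delta)|\ell(x)|-C\delta\varepsilon .$$
The variable $\ell(X_1)$ has mean $\ell(\Phi(x,\delta,0))+O(\delta\varepsilon)$ and variance at least $c\delta\varepsilon$. Hence $Q\ell^2\ge\ell^2+c\delta\varepsilon$ on $B_s$. The mean exit time is therefore at most $C/\varepsilon$ from every point, and the Markov property concludes. □

We take $B_s$ small and at positive distance from $B_1$ and $B_2$. The sets $\bar{\mathcal V}_i\setminus B_s$ are compact and disjoint, and they lie in the open basins of $z_i$ for $b$. We can therefore fix $\eta>0$ such that
$$\{H\le2\eta\}\setminus B_s=\mathcal X_1\cup\mathcal X_2,$$
where $\mathcal X_i$ is a compact subset of the basin of $z_i$. By Lemma 4.2 (iii), for small $\eta$ we have $\ell_0\le-c$ on $\mathcal X_1$ and $\ell_0\ge c$ on $\mathcal X_2$ near $\partial B_s$.

### 4.3 The modified rate

Where $\ell_0\le-c$, we can write $h=\sqrt\varepsilon\,e^{-U/\varepsilon}$ with
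$$U=\frac{\ell^2}2-\varepsilon\log\Big(\frac1{\sqrt{2\pi}}\int_0^\infty e^{\ell v-\varepsilon v^2/2}\,dv\Big). \tag{4.5}$$
This function is smooth up to $\delta=\varepsilon=0$.

Let $x_*(t)$ be the point of $\mathcal I$ where $\ell_0=t$. For small $t<0$, let $\mathcal G(t,\delta)$ be the minimum of $(W+U)|_{\varepsilon=0}$ on the section $\{\ell_0=t\}$, near $x_*(t)$. By Lemma 4.2 (ii), this minimum is nondegenerate, so $\mathcal G$ is smooth and $\mathcal G(t,0)=0$. The next lemma is what allows the matching.

**Lemma 4.4** *The Taylor coefficients of $\mathcal G(t,\cdot)$ at $\delta=0$ do not depend on $t$.*

*Proof* We work at $\varepsilon=0$. There $\mathcal S'U=(\mathcal T\ell)^2/2$, so $\mathcal SW-W$ and $\mathcal S'U-U$ are both $O(\delta^\infty)$.

Given $x$, let $w$ be optimal in the second formula of (3.3), and let $y=\Phi(x,\delta,w)$. Up to $O(\delta^\infty)$,
$$U(x)=U(y)+\frac{|w|^2}{2\delta},\qquad W(y)\le W(x)+\frac{|w|^2}{2\delta}.$$
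Thus the step from $x$ to $y=x+\delta\tilde b(x)+O(\delta^2)$ does not increase $W+U$, up to $O(\delta^\infty)$. In the same way, the first formula of (3.3) gives a step from any $y$ to $y+\delta\check b(y)+O(\delta^2)$ with the same property.

Apply both steps to the minimizer on $\{\ell_0=t\}$, which is $x_*(t)+O(\delta)$. We obtain
$$\mathcal G\big(t\pm\delta v(t)+O(\delta^2),\delta\big)\le\mathcal G(t,\delta)+O(\delta^\infty),$$
where $v(t)=\tilde b\cdot\nabla\ell_0(x_*(t))=\gamma|t|\,|\nabla_p\ell_0|^2>0$. Suppose that the coefficients of order less than $j$ are constant, and let $\mathcal G_j$ be the next one. The terms of order $\delta^{j+1}$ give $\pm v\,\mathcal G_j'\le0$, so $\mathcal G_j$ is constant. □

Let $a>0$ be small; it is fixed in Section 5. We set
$$D=\mathcal V_1\cap\{H<-a\},\qquad D'=\mathcal V_1\cap\{H\le-2a\},$$
and we let $\mu$ be the probability measure on $D$ with density proportional to $e^{-W/\varepsilon}$.

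On $B_s$ put $u=\ell_0/\sqrt{2a}$, so that $\Psi=H+au^2$. In particular $u<-1$ on $D\cap B_s$. Let $\chi$ be a smooth nondecreasing function of $u$, equal to $0$ for $u\le-4$ and to $1$ for $u\ge-3$. By Lemma 4.2 (iii), it vanishes on $\mathcal V_1$ near $\partial B_s$, and we extend it by zero to $\mathcal V_1$. Define $\beta$ on $D$ by
$$Q(\chi h)=(\chi+\delta\beta)\,Qh .$$
Since steps are short, $\beta$ is supported in $\{-5\le u\le-2\}\cap B_s$. We have
$$\chi+\delta\beta=\partial_\theta\,\mathcal S'(U+\theta\chi)\big|_{\theta=0}.$$
By Proposition 3.2, $\beta$ is smooth up to $\delta=\varepsilon=0$, where it equals $\tilde b\cdot\nabla\chi$. The *modified rate* is the flux
$$\kappa=\int h\beta\,d\mu .$$

**Proposition 4.5** *There is a smooth function $F(\delta,\varepsilon)$ such that*
$$\kappa=\big(1+O(\varepsilon^\infty)\big)e^{-F/\varepsilon},\qquad\int_{B_s\cap\{u\ge-5\}}h\,d\mu\le C\kappa. \tag{4.6}$$
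*Up to a flat function, $F(\delta,0)=\mathcal G(t,\delta)-\min W(\cdot,\delta,0)$. Moreover, $\partial_\varepsilon F(0,0)\to\log K_1$ as $a\to0$.*

*Proof* We use Laplace's method with parameters. The normalizing constant of $\mu$ is $\varepsilon^d\exp(-\min W(\cdot,\delta,0)/\varepsilon)$ times a smooth positive function of $(\delta,\varepsilon)$. The integral of $e^{-W/\varepsilon}h\beta$ over the section $\{\ell_0=t\}$ is
$$\varepsilon^{1/2}\,\varepsilon^{(2d-1)/2}\,e^{-\mathcal G(t,\delta)/\varepsilon}$$
times a smooth function of $(t,\delta,\varepsilon)$. By Lemma 4.4 and (2.1), $e^{-\mathcal G/\varepsilon}$ is independent of $t$ up to a factor $1+O(\varepsilon^\infty)$. The powers of $\varepsilon$ cancel. At $\delta=\varepsilon=0$, the amplitude is a positive multiple of $d\chi/dt$, so its integral is positive. This gives $F$ and the value of $F(\delta,0)$. The same computation without $\beta$ gives the inequality in (4.6).

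By (4.5) and $W(\cdot,0,\varepsilon)=H+O(\varepsilon^\infty)$, the number $e^{-\partial_\varepsilon F(0,0)}$ is the average, against $d\chi$, of
$$\frac{\sqrt{\det\nabla^2V(q_1)}}{2\pi}\;\frac{\gamma|\nabla_p\ell_0|^2\,e^{-t\ell_{01}}}{|\nabla\ell_0|\,\big(\det\nabla^2\Psi|_{\nabla\ell_0^\perp}\big)^{1/2}}\qquad\text{at }x_*(t).$$
When $a\to0$, the support of $d\chi$ tends to $t=0$. Put $A=\nabla^2H(s)$. Since $A+\mathbf n\otimes\mathbf n$ is singular, $\mathbf n\cdot A^{-1}\mathbf n=-1$. Therefore
$$|\mathbf n|^2\det\big(A|_{\mathbf n^\perp}\big)=(\mathbf n\cdot A^{-1}\mathbf n)\det A=|\det\nabla^2V(q_s)| .$$
With (4.3), the average tends to $1/K_1$. □

### 4.4 First correction of the barrier

Suppose that the scheme has order $r$. By Remark 3.4, $W_{j0}=\ell_{j0}=0$ for $0<j<r$, and $R_{r0}$ is the function $R_r$ of (2.3). Perturbing the two nondegenerate minima in Proposition 4.5, and using $W_{r0}(z_1)=0$, we get
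$$F(\delta,0)=E_1+\delta^r\big(W_{r0}+\ell_0\ell_{r0}\big)(x_*(t))+O(\delta^{r+1}).$$
By Lemma 4.4, the coefficient of $\delta^r$ does not depend on $t$. We let $t\to0$. The term $\ell_0\ell_{r0}$ tends to zero. Since $R_r(z_1)=0$ by the proof of Proposition 4.1, formula (4.2) gives
$$E_{1,r}=\int_{\mathbb R}R_r\big(q^{(1)},-\dot q^{(1)}\big)\,dt. \tag{4.7}$$

*Proof of Corollary 2.4, given Theorem 2.3* Along the descent, integration by parts and $\ddot q=-\nabla V-\gamma\dot q$ give
$$\int\nabla^2V[\dot q,\dot q]=I_1,\qquad\int\nabla^2V[\dot q,\nabla V]=0,\qquad\int\nabla^3V[\dot q,\dot q,\dot q]=2\gamma I_1. \tag{4.8}$$

For the implicit Euler scheme, the minimum in (2.3) equals
$$V(q-\delta p)+\frac{|(1+\gamma\delta)p+\delta\nabla V(q)|^2}{2(1+2\gamma\delta)} .$$
Thus $R_1=\frac12\nabla^2V[p,p]+\frac12|\nabla V-\gamma p|^2$, and $E_{1,1}=I_1$. The split-step scheme, observed just before the noise is added, is the implicit Euler scheme. The two observations differ by at most $Cw_0$, and the Taylor series of $F$ does not depend on the radii of the balls $B_i$. The two schemes therefore have the same barrier.

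For the splittings, an O substep from $p$ to $p'$ with damping factor $\varrho$ costs
$$\frac{|p'-\varrho p|^2}{2(1-\varrho^2)}=\frac{|p'|^2-|p|^2}2+\frac{|p-\varrho p'|^2}{2(1-\varrho^2)} .$$
Hence the minimum in (2.3), minus $H(y)$, is obtained by minimizing the sum of the last terms minus the energy created by the substeps A and B. This energy is $O(\delta^2)$ together with its derivatives. Up to $O(\delta^5)$, we may therefore take $p=\varrho p'$ in each O substep. Read backwards with reversed momenta, the path is then one noiseless step of the same scheme.

It follows that $\delta^3R_2(q,-p)$ is the leading term of the energy created by A and B in a noiseless step from $(q,p)$. With $G=\nabla V(q)$ and $G^+=\nabla V(q^+)$, this energy is exactly
$$V(q^+)-V(q)-\frac{q^+-q}2\cdot\big((1+\theta)G+(1-\theta)G^+\big)+\frac{\delta^2}8\big(|G^+|^2-|G|^2\big),$$
where $\theta=\tanh(\gamma\delta/2)$ for BAOAB and $\theta=0$ for OBABO. So for OBABO,
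$$R_2(q,-p)=-\tfrac1{12}\nabla^3V[p,p,p]+\tfrac14\nabla^2V[p,\nabla V],$$
and for BAOAB one adds $\frac\gamma4\nabla^2V[p,p]$. Now (4.7) and (4.8) give $-\gamma I_1/6$ and $\gamma I_1/12$.

Finally, the leading defects $R_2$ add under composition, and $\frac1{12}+\frac1{12}-\frac16=0$. □

## 5 Long time behavior

We now show that $\kappa$ is the transition rate of the scheme. Let $\zeta$ be the first index $k$ with $X_k\notin D$. Let $\bar\tau$ be the first time $t_k$ at which $X_k\in B_2\cup\{H\ge2\eta\}$. In the next three statements, $N$ is arbitrary but fixed.

**Lemma 5.1** *For $t_k\le\varepsilon^{-N}$, the measure $\mathbb P_\mu(X_k\in\cdot\,,\zeta>k)$ is at most $(1+O(\varepsilon^\infty))\mu$ on $D$. It equals $(1+O(\varepsilon^\infty))\mu$ on $D'$.*

*Proof* Let $g=e^{-W/\varepsilon}$, and let $(Y_k)$ be the reversed chain, whose transition operator is $\phi\mapsto Q^\top(g\phi)/Q^\top g$. By (4.1), the density of our measure with respect to $\mu$, at a point $y$, is
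$$\big(1+O(\varepsilon^\infty)\big)\,\mathbb P_y(Y_0,\dots,Y_k\in D).$$
This gives the upper bound. For the reversed chain, the left-hand side of (2.2) is
$$\mathcal SW(y)-\mathcal S(W-\theta\cdot x)(y)-\theta\cdot y=\delta\big(\theta\cdot\check b(y)+\gamma|\theta_p|^2+O(\delta+\varepsilon)\big),$$
by (3.2). Lemma 2.1 (ii) shows that the reversed chain started in $D'$ typically stays in $D$. □

**Lemma 5.2** *There is $c_1>0$, independent of $a$, $w_0$ and $N$, such that for $y\in\mathcal V_1$ and $T\le t\le\varepsilon^{-N}$,*
$$\mathbb P_y(\tau_2=\bar\tau\le t)=\big(1+O(\varepsilon^\infty)\big)h(y)\mathbf 1_{B_s}(y)+O(e^{-c_1/\varepsilon}),$$
$$\mathbb P_y(\bar\tau\le t,\ \bar\tau\ne\tau_2)=O(e^{-c_1/\varepsilon}).$$

*Proof* By Lemma 2.1 (ii), the chain typically stays in $\{H<2\eta\}$ up to time $t$. This gives the second estimate.

By Lemma 2.1, a chain started in $\mathcal X_2$ typically enters $B_2$ in bounded time. A chain started in $\mathcal X_1$ typically reaches a small sublevel set around $z_1$ without visiting $B_2$, and then remains near $z_1$ up to time $t$. This settles the case $y\notin B_s$.

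If $y\in B_s$, stop the chain at the earlier of time $T/2$ and its exit from $B_s$. By Proposition 4.3, it has typically left $B_s$, and it then lies in $\mathcal X_1\cup\mathcal X_2$, close to $\partial B_s$. There $h$ is exponentially close to $0$ on $\mathcal X_1$ and to $1$ on $\mathcal X_2$. By (4.4), the expectation of $h$ at the stopping time is $(1+O(\varepsilon^\infty))h(y)$. The result follows. The rates used here depend only on the sets fixed before $a$. □

We now fix $a<c_1/3$.

**Proposition 5.3** *For $2T\le t\le\varepsilon^{-N}$,*
$$\mathbb P_\mu(\tau_2=\bar\tau\le t)=\kappa t\big(1+O(\varepsilon^\infty)\big)+O(\kappa T),\qquad\mathbb P_\mu(\bar\tau\le t,\ \bar\tau\ne\tau_2)=O(\kappa e^{-c/\varepsilon}).$$

*Proof* Let $f=\chi h$. On $D$,
$$Qf-f=\chi(Qh-h)+\delta\beta\,Qh .$$
We integrate this identity against the measure of Lemma 5.1. By (4.4) and (4.6), the first term contributes $O(\varepsilon^\infty)\kappa$. On the part of the support of $\beta$ outside $D'$ we have $\Psi=H+au^2\ge2a$. This part contributes at most $e^{-(E_1+2a-o(1))/\varepsilon}$, while $\kappa=e^{-(E_1+o(1))/\varepsilon}$. The rest contributes $\delta\kappa(1+O(\varepsilon^\infty))$.

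We sum over the steps before $\zeta$. The boundary terms $\mu(f)$ and $\mathbb E_\mu[f(X_k);\zeta>k]$ are $O(\kappa)$ by (4.6). Thus, for $t_k\le\varepsilon^{-N}$,
$$\mathbb E_\mu\big[f(X_\zeta);\,\zeta\le k\big]=\kappa t_k\big(1+O(\varepsilon^\infty)\big)+O(\kappa). \tag{5.1}$$

The chain can leave $D$ only from $D\setminus D'$, and $X_\zeta\in\mathcal V_1$. By Lemma 5.1 and (2.1),
$$\mathbb P_\mu(t_\zeta\le t)\le e^{-(E_1-2a-o(1))/\varepsilon}. \tag{5.2}$$
Moreover, $f$ differs from $h\mathbf 1_{B_s}$ only where $u\le-3$, and there $h\le e^{-(9a-o(1))/\varepsilon}$.

We apply the Markov property at $\zeta$ and Lemma 5.2. The probability $\mathbb P_\mu(\tau_2=\bar\tau\le t)$ lies between the values of (5.1) at the times $t-T$ and $t$, up to a factor $1+O(\varepsilon^\infty)$ and an additive error. By (5.2), this error is at most
$$e^{-(E_1-2a-o(1))/\varepsilon}\big(e^{-c_1/\varepsilon}+e^{-9a/\varepsilon}\big)=O(\kappa e^{-c/\varepsilon}).$$
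The same bound gives the second estimate. □

The errors in (4.1) and (4.4) cannot be summed over exponentially long times. To reach these times, we show that the chain forgets its initial law in relative terms, even for exponentially rare events.

*Proof of Theorem 2.3, parts a and c* We take $W_1=W$ and $F_1=F$.

Let $\mathcal K$ be the kernel of a block of $2n$ steps, for the chain killed at $\bar\tau$. By Proposition 2.2, and since $O_2\subset B_2$,
$$\mathcal K(x,\cdot)=\varphi(x)\,\nu_1+M(x,\cdot),\qquad M\ge0,\qquad M1=O(e^{-c/\varepsilon}),$$
where $\varphi(x)=(1-e^{-c/\varepsilon})\,\mathbb P_x(X_n\in O_1,\ \bar\tau>t_n)$.

Call a probability measure $\nu$ *settled* if $\nu(\varphi)=1-O(e^{-c/\varepsilon})$. By Lemma 2.1, the measures $\mu$, $\nu_1$ and the Dirac masses at points of $B_1$ are settled. If $\nu(\varphi)\ge1/2$, the normalization of $\nu\mathcal K$ is within $O(e^{-c/\varepsilon})$ of $\nu_1$. Starting from a settled law, the law conditioned on survival is therefore settled after every block, with uniform constants.

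Fix $J$ such that $M^J1\le e^{-(E_1+1)/\varepsilon}$. Decomposing according to the last occurrence of $\nu_1$,
$$\nu\mathcal K^J=\sum_{l<J}\nu\mathcal K^{J-1-l}(\varphi)\;\nu_1M^l+\nu M^J. \tag{5.3}$$
If $\nu$ is settled, each coefficient $\nu\mathcal K^{J-1-l}(\varphi)$ is $1-O(e^{-c/\varepsilon})$. The measures $\nu_1M^l$ do not depend on $\nu$.

Consider one of the two ways of being killed, and any block after the first $J$. By (5.3), the probability of being killed in this way during the block, given survival until then, is
$$\big(1+O(e^{-c/\varepsilon})\big)\,\mathsf p+O\big(e^{-(E_1+1)/\varepsilon}\big),$$
where $\mathsf p$ depends neither on the block nor on the settled initial law.

We identify $\mathsf p$ by starting from $\mu$ and summing over the blocks up to time $\varepsilon^{-N}$. For arrival in $B_2$, Proposition 5.3 gives $\mathsf p=2n\delta\kappa\,(1+O(\varepsilon^{N-3}))$, and $N$ is arbitrary. For arrival in $\{H\ge2\eta\}$, it gives $\mathsf p=O(\kappa e^{-c/\varepsilon})$.

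From $x\in B_1$, survival during the first $J$ blocks is typical. Hence
$$\mathbb P_x(\bar\tau>t)=\big(1+O(e^{-c/\varepsilon})\big)\exp\big(-\kappa t(1+O(\varepsilon^\infty))\big),\qquad\mathbb P_x(\bar\tau\ne\tau_2)=O(e^{-c/\varepsilon}). \tag{5.4}$$
This proves a for the localized chain. The original chain agrees with it up to the earlier of $\bar\tau$ and $1/(\varepsilon\kappa)$, except with negligible probability. Larger times follow by monotonicity.

Part a determines $\kappa$ up to a factor $1+O(\varepsilon^\infty)$. The Taylor series of $F$ is thus independent of $a$, and Proposition 4.5 gives $\partial_\varepsilon F(0,0)=\log K_1$. With Section 4.4, this proves c. □

*Proof of Theorem 2.3, part b* Write $\Gamma=\Gamma_\delta$. By S-2, $\mathbb E_x\Gamma(X_k)\le e^{-ct_k}\Gamma(x)+C_*$ for some constant $C_*$.

*The mean time.* Let $k_0=\lceil3/(\kappa_1\delta)\rceil$. If $\Gamma(x)\le8C_*$, then Proposition 2.2 (i) and part a give $\mathbb P_x(\tau_2>t_{k_0})\le1/4$. Considering this case and its complement separately, we find for every $x$ that
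$$\mathbb E_x\big[\Gamma(X_{k_0})+4C_*;\ \tau_2>t_{k_0}\big]\le\tfrac12\big(\Gamma(x)+4C_*\big).$$
So $\mathbb P_x(\tau_2>t)\le Ce^{-c\kappa_1t}$ for $x\in B_1$. We integrate part a up to time $1/(\varepsilon\kappa_1)$ and this bound afterwards, which gives the formula for $\mathbb E_x\tau_2$.

*The law up to the time $t_*=1/(\varepsilon(\kappa_1+\kappa_2))$.* Consider the successive passages of the chain from one ball $B_l$ to the other. Given the past, each duration has a distribution function negligibly close to that of the corresponding exponential variable. The same is then true of the first $\varepsilon^{-2}$ partial sums. The jump process makes more than $\varepsilon^{-2}$ jumps before $t_*$ with negligible probability.

Hence, at a time $t\le t_*$, the last ball visited is $B_l$ with probability $m_l(t)+O(\varepsilon^\infty)$. By (5.4), the chain stays in $\{H<2\eta\}$ up to $t_*$, except with negligible probability. Proposition 2.2, applied to the last $2n$ steps, shows that $X_k$ has the law $m_1(t_k)\nu_1+m_2(t_k)\nu_2$ up to a negligible error. Finally $\|\nu_l-\mu_l\|_{TV}$ is negligible. Indeed, $\mu_lQ^n$ is negligibly close to $\nu_l$ by Proposition 2.2 (ii), and to $\mu_l$ by Lemma 5.1.

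*The law at later times.* Suppose $t_k>t_*$. The expectation of $\Gamma$ is bounded at all times. By S-2, the chain visits a fixed compact set during the interval $[t_k-t_*,\,t_k-t_*+T]$ with probability $1-O(e^{-cT})$. It then typically enters $B_1\cup B_2$ within $n$ steps. We apply the previous case to the remaining time, which exceeds $t_*/2$. At such times, the law of the jump process is within $e^{-1/(2\varepsilon)}$ of its equilibrium $(\kappa_2,\kappa_1)/(\kappa_1+\kappa_2)$, whatever its initial state.

An invariant probability measure gives $\Gamma$ a mean at most $C_*$, so the same argument applies to it. □

## A Appendix: Proof of Lemma 2.1 and Proposition 2.2

### A.1 Proof of Lemma 2.1

Let $S_k=\sum_{j<k}(Y_{j+1}-Y_j-\delta v(Y_j))$. By (2.2), as long as the chain stays near $\mathcal C$,
$$\exp\Big(\varepsilon^{-1}\big[\theta\cdot S_k-t_k(\gamma|\theta|^2+o(1))\big]\Big)$$
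is a supermartingale. We apply Doob's inequality with $\theta$ a small multiple of each signed basis vector. It shows that $S_k$ typically remains smaller than any given number during a given bounded time. Gronwall's lemma gives (i).

For (ii), enlarge $\mathcal C$ slightly to a component $\mathcal C'$ of the sublevel set of a regular value, contained in the given neighborhood. The flow preserves $\mathcal C'$, and at times in $[1,2]$ it sends $\mathcal C'$ into a compact subset of its interior. We apply (i) on $O(\varepsilon^{-N})$ consecutive intervals and sum the exceptional probabilities.

For the scheme, (2.2) is the second line of (3.2) with $U=-\theta\cdot x$. □

### A.2 Proof of Proposition 2.2

We begin with (ii). By S-1,
$$\nabla_x\Phi=\mathrm{Id}+\delta\big(\nabla b(x)+O(\delta+w_0)\big).$$
The matrix $\nabla b(z_i)$ is stable. Hence, in a suitable Euclidean norm, $\Phi(\cdot,\delta,w)$ contracts by a factor $1-c\delta$ on a small ball around $z_i$, contained in $B_i$. Let $O_i$ be the concentric ball with a quarter of its radius.

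We drive all the chains starting in $O_i$ with the same noise. By Lemma 2.1, the one starting at $z_i$ typically stays in $O_i$. On this event all the others stay in the ball of contraction, and after $n-2$ steps they are within $e^{-cT}$ of it.

Let $(q^{++},p^{++})$ be the result of two more steps, with noises $w_1,w_2$. As a function of these noises, $(q^{++}/\delta,\,p^{++})$ is within $O(\delta)$ in $C^2$ of an affine map with linear part
$$(w_1,w_2)\mapsto\big(\sigma w_1+\Lambda(w_1+w_2),\ \sigma(w_1+w_2)\big),$$
which is onto. By the implicit function theorem, a displacement $e^{-cT}$ of the starting point can be compensated exactly by a change of variables on $\{|(w_1,w_2)|\le w_0/2\}$. This change is within $Ce^{-cT}/\delta$ of the identity in $C^1$. By (2.1), it multiplies the Gaussian density and the volume by $1+O(e^{-cT/2})$. This proves (ii), with $\nu_i$ the law of $X_n$ started from $z_i$ and conditioned on the two typical events just used.

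For (i), compactness shows that the flow brings every point of a compact set close to one of the three equilibria within a bounded time. The chain typically follows it. If it arrives close to $z_i$, it typically remains in $O_i$ by Lemma 2.1 (ii). If it arrives close to $s$, it typically stays in $\{H<2\eta\}$ and leaves $B_s$ within time $T/2$, by Proposition 4.3. It is then in $\mathcal X_1\cup\mathcal X_2$, from where it typically follows the flow to a minimum and remains in the corresponding $O_i$. □
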